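# Chiral bosons as the long-distance limit of every Wess-Zumino sector for 2D chiral gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The Batalin-Vilkovisky master equation of an anomalous two-dimensional gauge theory has many Wess-Zumino solutions, one of which is a chiral boson. We determine the long-distance limit of the currents of all those that define unitary relativistic theories. Using only the Wightman axioms for a Noether current, with no Lagrangian and no conformal invariance, we prove that every current correlator at spacelike points converges to a product of chiral and antichiral Kac-Moody correlators. Both Kac-Moody vacuum representations are contained in the exact Hilbert space, and their non-Abelian levels are integers. For a simple group, the currents of every Wess-Zumino sector are therefore asymptotically those of the chiral solution plus an anomaly-free Wess-Zumino-Witten model of integer level n ≥ 0.*

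---

In the field-antifield quantization of Batalin and Vilkovisky [1], a gauge anomaly appears as the right-hand side of the one-loop master equation $(M_1,S)=i\Delta S$. For a genuine anomaly this equation has no local solution in the original fields [2]. It acquires one when a group-valued field is added [3,4], and $M_1$ is then a Wess-Zumino action. Braga and Montani [5] showed that in two dimensions $M_1$ can be the first-order action of a chiral boson [6], both for the chiral Schwinger model and for chiral QCD$_2$. They compared its BRST generator with that of the usual Wess-Zumino term and concluded that the two have the same physical states.

These are two solutions among infinitely many, since any gauge-invariant local functional can be added to $M_1$. In general the resulting theory is strongly coupled and not conformal. What is known about such a theory concerns its two-point function. The anomaly forces a massless singularity [7], its coefficient is independent of scale [8], and the current central charges decrease towards the infrared [9]. These works identify the infrared constants with Kac-Moody levels only by assuming a conformal fixed point. A Kac-Moody algebra has been derived when the theory is scale invariant or the dual current is also conserved [10,11,12]. In algebraic field theory, Buchholz constructed the scattering theory of massless waves [13]. Tanimoto showed, assuming the Bisognano-Wichmann property, that the waves carry a Möbius covariant net [14], but this does not say which net it is.

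In this letter we compute the long-distance limit of all current correlators of an arbitrary Wess-Zumino sector. To our knowledge, neither the existence of this limit nor the separate integrality of its two levels has been proved before without a conformal hypothesis. Averaging along a light ray, and controlling the averages by locality, are ideas of Buchholz [13]. The analysis of a local commutator by scaling follows Lüscher and Mack [12]. The new step is to carry the non-Abelian Ward identity over to the massless states, for unbounded currents which are not chiral.

We first say what a Wess-Zumino sector is. Put $u=t-x$ and $v=t+x$, so that two points are spacelike when $\Delta u\,\Delta v<0$. Let $\mathfrak g$ be the Lie algebra of a compact gauge group. At $A_\mu=0$ the fields of $M_1$ form a theory of their own, and the term of $M_1$ linear in $A_\mu$ defines its currents. We call their $u$ and $v$ components $J_X$ and $\bar J_X$, with $X\in\mathfrak g$. Test functions have compact support and take values in $\mathfrak g_{\mathbb C}$, with $J(F)^\dagger=J(F^*)$. We assume the Wightman axioms [15] in the following form.

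**(A)** The Hilbert space $\mathcal H$ carries a unitary representation of the Poincaré group, with translations $e^{i(aP+b\bar P)}$, where $P,\bar P\ge0$, and boosts $D(\lambda)$. The vacuum $\Omega$ is invariant, and its multiples are the only translation-invariant vectors.

**(B)** $J$ and $\bar J$ are tempered, translation-covariant fields on a common invariant domain containing $\Omega$. They commute at spacelike separation, and

$$D(\lambda)J(u,v)D(\lambda)^{-1}=\lambda J(\lambda u,v/\lambda),\qquad D(\lambda)\bar J(u,v)D(\lambda)^{-1}=\lambda^{-1}\bar J(\lambda u,v/\lambda),\qquad \partial_vJ+\partial_u\bar J=0. \tag{1}$$

**(C)** The charges generate $\mathfrak g$. Explicitly, let $\chi(u)$ and $\bar\chi(v)$ be real test functions equal to 1 near intervals $I_0$ and $\bar I_0$. Let $\rho$ and $\tau$ be the parts of $\chi'$ and $\bar\chi'$ lying to the left of these intervals, so that $\int\rho=\int\tau=1$. For $F$ supported in $I_0\times\bar I_0$,

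$$[Q_X,J(F)]=iJ([X,F]),\qquad Q_X=J_X(\chi\otimes\tau)+\bar J_X(\rho\otimes\bar\chi), \tag{2}$$

and the same holds with $\bar J(F)$ in place of $J(F)$.

Here $Q_X$ is the flux through the two past sides of a rectangle enclosing the support of $F$. By conservation, it differs from the usual smeared charge on a long spatial segment by operators spacelike to $F$. The assumptions are symmetric under $u\leftrightarrow v$, $J\leftrightarrow\bar J$, so every statement below has a mirror image.

Let $E$ and $\bar E$ project on the kernels of $\bar P$ and $P$. Then $E\bar E$ projects on $\Omega$. Restrict the spectral measure of a two-point function to the half-line $\bar p=0$. By (1), the weight of $[0,s]$ is proportional to $s^2$ for $J$ and to $s^{-2}$ for $\bar J$. The second weight must increase with $s$, so it vanishes. Thus

$$E\bar J(F)\Omega=0,\qquad \langle J_X(u,v)\,E\,J_Y(u',v')\rangle=-\frac{K(X,Y)}{4\pi^2(u-u'-i0)^2}, \tag{3}$$

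where $K$ is a non-negative form. The mirror formula defines $\bar K$.

These forms fix the anomaly. For $p,\bar p>0$, conservation gives the charge density $N_X=J_X+\bar J_X$ the spectral measure $(p-\bar p)^2p^{-2}d\mu$, where $d\mu$ is that of $J_X$. The measure $p^{-2}d\mu$ is boost invariant, hence symmetric under $p\leftrightarrow\bar p$. This massive part is therefore even in the spatial momentum, and it drops out of the commutator of two densities smeared with the same real function of time. What remains is the Schwinger term

$$\langle[N_X(t,x),N_X(t,y)]\rangle=-\frac{i}{2\pi}\,(K-\bar K)(X,X)\,\delta'(x-y). \tag{4}$$

At lowest order in $A_\mu$, the master equation requires (4) to cancel the Schwinger term of the fermions. This is the cancellation that makes the BRST generator nilpotent in [5], and it is the only consequence of the master equation that we use. Accordingly, a *Wess-Zumino sector for the anomaly* $\kappa$ is any theory obeying (A)–(C) with $K-\bar K=\kappa$.

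The Abelian case shows what to expect. In the chiral Schwinger model, with regularization parameter $a>1$ [16], the usual Wess-Zumino field has Lagrangian $(a-1)(\partial\theta)^2/8\pi$. Its currents are $J=a\,\partial_u\theta/4\pi$ and $\bar J=(a-2)\,\partial_v\theta/4\pi$. The free propagator gives

$$K=1+n,\qquad \bar K=n,\qquad n=\frac{(a-2)^2}{4(a-1)}. \tag{5}$$

A single chiral boson has $(K,\bar K)=(1,0)$. So the currents (5) are those of the chiral solution plus an anomaly-free boson, whose strength $n$ can be any non-negative real number.

We turn to a general $\mathfrak g$, where the theory is no longer free. Define rational functions $w^K$ by $w^K(\emptyset)=1$ and

$$w^K(u,X;u_1,X_1;\dots;u_r,X_r)=\sum_{i=1}^r\left\{\frac{w^K(\dots;u_i,[X,X_i];\dots)}{u-u_i}-\frac{K(X,X_i)}{(u-u_i)^2}\,w^K(\dots;\widehat{u_i,X_i};\dots)\right\}, \tag{6}$$

where a hat means omission. In a simple ideal, let $Z_1,Z_2,Z_3$ span the $su(2)$ of the highest root, with $[Z_1,Z_2]=Z_3$ and cyclically. The *level* of $K$ on that ideal is $2K(Z_3,Z_3)$. We shall prove the following statements for every theory obeying (A)–(C).

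**(I)** *The forms $K$ and $\bar K$ are symmetric and invariant. Their levels on each simple ideal are non-negative integers.*

**(II)** *After smearing the points $x_i=(u_i,v_i)$ and $y_j=(u'_j,v'_j)$ with test functions supported in mutually spacelike rectangles,*

$$\lim_{\lambda\to\infty}\lambda^{r+s}\Big\langle\prod_{i=1}^rJ_{X_i}(\lambda x_i)\prod_{j=1}^s\bar J_{Y_j}(\lambda y_j)\Big\rangle=\frac{w^K(u_1,X_1;\dots;u_r,X_r)\;w^{\bar K}(v'_1,Y_1;\dots;v'_s,Y_s)}{(2\pi)^{r+s}}. \tag{7}$$

**(III)** *Let $\mathcal H_K$ be the vacuum Hilbert space of the chiral current algebra*

$$[j(f),j(g)]=i\,j([f,g])+\omega(f,g),\qquad \omega(f,g)=\frac{i}{2\pi}\int K(f,g')\,du. \tag{8}$$

*There is an isometry of $\mathcal H_K$ into $E\mathcal H$ which takes translations to translations in $u$ and dilations to boosts. Likewise $\mathcal H_{\bar K}$ embeds in $\bar E\mathcal H$.*

A fourth statement, on the whole of $\mathcal H$, needs energy bounds and is given after the proof.

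The starting point is an inequality. For a polynomial $A$ in the smeared currents, put

$$|A|_m=\big\langle(A^\dagger A)^{2^m}\big\rangle^{2^{-m-1}}.$$

This number does not change when $A$ is translated or boosted. By temperedness, $|J(F)|_m$ is bounded by a continuous seminorm of $F$. If $A_1,\dots,A_r$ are mutually spacelike, the Hermitian operators $B_i=A_i^\dagger A_i$ commute. The Schwarz inequality gives $\langle B_1\cdots B_r\rangle\le\langle B_1^2\rangle^{1/2}\langle B_2^2\cdots B_r^2\rangle^{1/2}$, and iterating it yields

$$\|A_1\cdots A_r\Omega\|\le|A_1|_1|A_2|_2\cdots|A_r|_r. \tag{9}$$

We use (9) to construct the massless states. Call a list $T=(f_1,\dots,f_r)$ of test functions of $u$ *separated* if their supports lie in disjoint compact intervals $I_i$. Choose $F_i$ with $\int F_i\,dv=f_i$, supported in mutually spacelike rectangles $I_i\times\bar I_i$. One can always take $\bar I_i=-I_i$. Put $F^V(u,v)=V^{-1}F(u,v/V)$. We claim that the norm limit

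$$\Psi(T)=\lim_{V\to\infty}J(F_1^V)\cdots J(F_r^V)\,\Omega \tag{10}$$

exists, lies in $E\mathcal H$ and depends only on $T$. We also claim that

$$\|A\Psi(T)\|\le C_T|A|_1,\qquad \Psi(f,T)=E\,J(f\otimes\eta)\,\Psi(T). \tag{11}$$

In the first formula, $A$ is the closure of any polynomial whose support projects into a $u$-interval $I$ disjoint from the $I_i$, and $C_T$ does not depend on $A$ or $I$. In the second, $(f,T)$ is separated and $\eta(v)$ is any real test function with $\int\eta=1$.

The proof is by induction, starting from $\Psi(\emptyset)=\Omega$. Since $\int\eta(v-V\sigma)\,d\sigma=1/V$, we have

$$J(F^V)=\int d\sigma\;e^{iV\sigma\bar P}J(F_{\sigma,V})\,e^{-iV\sigma\bar P},\qquad F_{\sigma,V}(u,v)=F(u,\sigma+v/V)\,\eta(v). \tag{12}$$

For $V\ge1$ the range of $\sigma$ is bounded, and the $F_{\sigma,V}$ form a bounded set of test functions. They converge to $F(\cdot,\sigma)\otimes\eta$ uniformly in $\sigma$. The integrand of (12) is localized within the support of $F^V$.

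Suppose that the vectors $\Phi^V$ on the right of (10) converge to $\Psi(T)\in E\mathcal H$. Then $\Phi^V_\sigma=e^{-iV\sigma\bar P}\Phi^V$ converges to $\Psi(T)$ uniformly in $\sigma$. Let $\Sigma$ be a compact interval such that $I\times\Sigma$ is spacelike to all the rectangles. For $\sigma\in\Sigma$, the factors in $\Phi^V_\sigma$ are localized in $I_i\times V(\bar I_i-\sigma)$, and so are spacelike to $A$ for large $V$. Inserting (12) in each factor and using (9) gives $\|A\Phi^V_\sigma\|\le C|A|_1$, where $C$ depends only on the $F_i$. The same bound holds for $A^\dagger A$, so

$$\|A(\Phi^V_\sigma-\Phi^{V'}_{\sigma'})\|^2\le2C\,|A^\dagger A|_1\,\|\Phi^V_\sigma-\Phi^{V'}_{\sigma'}\|. \tag{13}$$

Hence $\Psi(T)$ is in the domain of the closure of $A$, and $A\Phi^V_\sigma\to A\Psi(T)$ uniformly on $\Sigma$. With the choice $\bar I_i=-I_i$, a suitable $\Sigma$ exists for every $I$. This proves the first part of (11).

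Now let $F$ be supported in a further rectangle $I\times\bar I$, spacelike to the others, and take $\Sigma$ slightly larger than $\bar I$. By (12), (13) and the bound just proved,

$$J(F^V)\Phi^V=\int d\sigma\;e^{iV\sigma\bar P}\xi(\sigma)+o(1),\qquad \xi(\sigma)=J(F(\cdot,\sigma)\otimes\eta)\,\Psi(T),$$

and $\xi$ is continuous with compact support. The integral tends to $E\int\xi\,d\sigma$. For step functions this follows from the spectral theorem, and the general case follows by uniform approximation. This is the second part of (11), and the induction is complete.

Several properties of these vectors will be needed. By locality, $\Psi(T)$ is symmetric in the members of $T$. By hermiticity,

$$\langle\Psi(h^*,S)|\Psi(T)\rangle=\langle\Psi(S)|\Psi(h,T)\rangle \tag{14}$$

whenever $(h,S)$ and $(h,T)$ are separated. By covariance, $e^{iaP}$ replaces each $f_i(u)$ by $f_i(u-a)$, and $D(\lambda)$ replaces it by $f_i(u/\lambda)$. Write $W(T)=\langle\Omega|\Psi(T)\rangle$. Covariance gives $W(f)=0$, and the symmetry of $W(f,g)$ shows that $K$ is symmetric. Then (3) gives

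$$\langle\Psi(f^*)|\Psi(g)\rangle-\langle\Psi(g^*)|\Psi(f)\rangle=\omega(f,g).$$

There are two further properties.

*Scale-invariant bound.* The norm $\|\Psi(f,T)\|$ stays bounded when $f$ runs over all translates and dilates of a bounded set of test functions, as long as $(f,T)$ is separated. Indeed $\eta$ is arbitrary in (11), and $J(f(\cdot/\lambda)\otimes\lambda\eta(\lambda\,\cdot))$ is a boost of $J(f\otimes\eta)$.

*Weak limit of the boosts.* On $E\mathcal H$, $D(\lambda)$ tends weakly to the projection on $\Omega$ as $\lambda\to0$. Indeed $D(\lambda)$ rescales $P$, and $P$ has no kernel on the orthogonal complement of $\Omega$ in $E\mathcal H$.

We now find the commutator of two massless currents. Fix a separated list $T$ and a bounded open interval $I$ disjoint from its intervals. For $f,g$ supported in $I$, possibly overlapping, define

$$\begin{aligned}c(f,g)&=\langle\Psi(f^*)|\Psi(g,T)\rangle-\langle\Psi(g^*,T^*)|\Psi(f)\rangle\\&=\langle\Psi(f^*)|\Psi(g,T)\rangle-\langle\Psi(g^*)|\Psi(f,T)\rangle.\end{aligned} \tag{15}$$

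The two expressions agree by (14), and the second shows that $c$ is antisymmetric. We shall prove that

$$c(f,g)=i\,W([f,g],T)+\omega(f,g)\,W(T). \tag{16}$$

By (11), $c$ is a distribution on $I\times I$. By (14) and a partition of unity, it vanishes when $f$ and $g$ have disjoint supports. It is therefore locally a finite sum [17]

$$c(f,g)=\sum_{l=0}^Lc_l(f^{(l)}\otimes g),$$

where the $c_l$ are tensor-valued distributions of one variable. The quantity $c(e^{i\lambda u}f,e^{-i\lambda u}g)$ is a polynomial in $\lambda$ with leading term $(i\lambda)^Lc_L(f\otimes g)$. Cut both arguments into pieces using a partition of unity $\sum_m\varphi(\lambda u-m)=1$. The pieces are translates and dilates of members of a fixed bounded set, and only $O(\lambda)$ pairs of them overlap. By the scale-invariant bound, the polynomial is $O(\lambda)$. Thus $c_l=0$ for $l\ge2$.

The Ward identity determines $c_0$. Let $g$ be supported in a compact interval $I_0\subset I$, and choose $G$ supported in $I_0\times(-I_0)$ with $\int G\,dv=g$. Let $\chi$ be supported in $I$ and equal to 1 near $I_0$, and put $\bar\chi(v)=\chi(-v)$. The operator

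$$Q^V=J_X(\chi\otimes\tau^V)+\bar J_X\big(\rho\otimes\bar\chi(\cdot/V)\big),\qquad \tau^V(v)=V^{-1}\tau(v/V),$$

is a charge of the form (2) for the support of $G^V$. It commutes with the product $B^V$ of currents that approximates $\Psi(T)$ when $\bar I_i=-I_i$. Hence

$$i\langle J([X,G]^V)B^V\rangle=\langle Q^V\Omega|J(G^V)B^V\Omega\rangle-\langle J(G^V)^\dagger B^{V\dagger}\Omega|Q^V\Omega\rangle. \tag{17}$$

The first term of $Q^V\Omega$ converges to $\Psi(\chi X)$. The second term need not tend to zero. However, $D(V)$ maps it to $\bar J_X(V^{-1}\rho(\cdot/V)\otimes\bar\chi)\Omega$, so it is bounded by the mirror image of (10). By (3) it is also orthogonal to $E\mathcal H$. The other vectors in (17) converge *in norm* to elements of $E\mathcal H$, so this term contributes nothing in the limit. We obtain $c(\chi X,g)=iW([X,g],T)$. Since $\chi'=0$ on the support of $g$, this means

$$c_0(f\otimes g)=i\,W([f,g],T). \tag{18}$$

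The remainder $d(f,g)=c_1(f'\otimes g)$ is then antisymmetric. Taking $g$ constant near the support of $f$ shows that the derivative of $c_1$ vanishes. So $c_1$ is a constant tensor, and $d$ is unchanged by a common dilation of its arguments.

To evaluate $d$, translate so that $0\in I$ and put $f_\varepsilon(u)=f(u/\varepsilon)$. The weak limit of the boosts gives $W([f,g]_\varepsilon,T)\to0$ as $\varepsilon\to0$. We claim that also

$$\langle\Psi(f_\varepsilon^*)|\Psi(g_\varepsilon,T)\rangle\longrightarrow\langle\Psi(f^*)|\Psi(g)\rangle\,W(T). \tag{19}$$

If $(f,g)$ is separated, the left side equals $\langle D(\varepsilon)\Psi(f^*,g^*)|\Psi(T)\rangle$, and (19) follows from the same weak limit. In general, the left side is the scalar product of $\Psi(f^*)$ with $D(\varepsilon)^{-1}\Psi(g_\varepsilon,T)$, and these vectors are bounded. The vectors $\Psi(f^*)$ with $f$ supported in any one interval are dense among all one-current vectors. This is because $P\ge0$ makes their matrix elements boundary values of analytic functions. So (19) holds for all $f$. Letting $\varepsilon\to0$ in $c(f_\varepsilon,g_\varepsilon)$ now gives $d(f,g)=\omega(f,g)W(T)$, which proves (16).

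All the correlators follow from (16). For a separated list $T=(f_1,\dots,f_r)$, consider the tempered distributions

$$G_+(f)=\langle\Psi(f^*)|\Psi(T)\rangle,\qquad G_-(f)=\langle\Psi(T^*)|\Psi(f)\rangle.$$

Away from the intervals $I_i$ both equal $W(f,T)$. Near $I_i$ their difference is given by (15) and (16). Thus $C=G_+-G_-$ has compact support, and

$$C(f)=\sum_i\Big\{i\,W(f_1,\dots,[f,f_i],\dots,f_r)+\omega(f,f_i)\,W(f_1,\dots,\hat f_i,\dots,f_r)\Big\}. \tag{20}$$

By (3), the one-current vectors span a vector-valued space $L^2(p\,dp)$ on $p>0$. The Fourier transforms of $G_+$ and $G_-$ are therefore locally integrable functions, supported on opposite half-lines. Consequently

$$G_+(u)=\frac1{2\pi i}\int\frac{C(u')\,du'}{u-u'-i0}.$$

Inserting (20), with $u$ outside the intervals, gives exactly the recursion (6). By induction,

$$W(f_1,\dots,f_r)=(2\pi)^{-r}\int w^K\big(u_1,f_1(u_1);\dots;u_r,f_r(u_r)\big)\,du_1\cdots du_r. \tag{21}$$

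In particular $w^K$ is a symmetric function. For three points, (6) reads

$$w^K(u,X;u_1,Y;u_2,Z)=-\frac1{(u_1-u_2)^2}\left\{\frac{K([X,Y],Z)}{u-u_1}+\frac{K(Y,[X,Z])}{u-u_2}\right\}.$$

There is no double pole at $u=u_1$, so by symmetry there is none at $u_1=u_2$. Hence $K$ is invariant.

Statement (II) is now immediate, because a boost turns the long-distance limit into the limit (10). By (1),

$$\lambda\int F(x)\,J(\lambda x)\,du\,dv=D(\lambda)\,J(F^{V})\,D(\lambda)^{-1},\qquad V=\lambda^2,$$

and the mirror formula holds for $\bar J$ with the opposite boost. The smeared correlator in (7) therefore equals

$$\langle D(\lambda)\Psi(T^*)\,|\,D(\lambda)^{-1}\bar\Psi(\bar T)\rangle+o(1),$$

where $\bar\Psi(\bar T)\in\bar E\mathcal H$ is the mirror vector. Boosts preserve $E\mathcal H$ and $\bar E\mathcal H$, and $E\bar E$ projects on $\Omega$. So the scalar product is $W(T)\bar W(\bar T)$, and (21) gives (7).

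To use positivity we need scalar products of lists that overlap. Let $S$ and $T$ each be separated, with $N$ members in total. For $\operatorname{Im}b>0$,

$$\langle\Psi(S)|e^{ibP}\Psi(T)\rangle=(2\pi)^{-N}\int w^K\big(u,S^*(u);\,u'+b,T(u')\big)\,du\,du', \tag{22}$$

where $u$ and $u'$ stand for all the points of $S$ and $T$. Indeed both sides are analytic in $b$, extend continuously to large real $b$, and agree there by (14) and (21).

Put $Z_\pm=Z_1\pm iZ_2$ and $k=2K(Z_3,Z_3)$. In (22) take $b=2is$ with $s>0$, and let $S=T$ consist of $r$ real bump functions multiplying $Z_+$. The left side is non-negative. Since $[Z_+,Z_+]=0$ and $K(Z_+,Z_+)=0$, the function $w^K$ has no pole between two $Z_+$, and similarly none between two $Z_-$. We may therefore shrink the bumps to points and then bring the points together. So $w^K\ge0$ with $r$ copies of $Z_-$ at $0$ and $r$ copies of $Z_+$ at $2is$.

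This value can be computed algebraically. For any invariant $K$, the functions $i^Nw^K$ are the $N$-point vacuum expectation values of the fields $X(\zeta)=\sum_mX_m\zeta^{-m-1}$, where [18]

$$[X_m,Y_l]=i[X,Y]_{m+l}+mK(X,Y)\,\delta_{m+l,0},\qquad X_m|0\rangle=0\quad(m\ge0).$$

These relations give $Z_{-,1}Z_{+,-1}^{\,r}|0\rangle=r(k-r+1)Z_{+,-1}^{\,r-1}|0\rangle$. In $\langle0|Z_-(\zeta)^rZ_{+,-1}^{\,r}|0\rangle$ the modes of $Z_-$ commute, their indices are all positive, and the indices add up to $r$. Only $\zeta^{-2r}Z_{-,1}^{\,r}$ contributes. Using translation invariance to set $\zeta=-2is$, we find

$$\frac{r!\;k(k-1)\cdots(k-r+1)}{(2s)^{2r}}\ge0\qquad\text{for every }r. \tag{23}$$

Thus $k$ is a non-negative integer. Together with its mirror image, this completes the proof of (I).

For a non-negative invariant $K$ with integer levels, the algebra (8) exists as a Wightman theory on $\mathcal H_K$ [18,19]. With $J=j$ and $\bar J=0$ it obeys (A)–(C), and its vectors (10) are $j(f_1)\cdots j(f_r)\Omega_K$. These span a dense subspace by the Reeh-Schlieder theorem [15]. Letting $b\to0$ in (22), applied to both theories, shows that

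$$\iota:\;j(f_1)\cdots j(f_r)\,\Omega_K\longmapsto\Psi(f_1,\dots,f_r)$$

preserves scalar products. It intertwines translations and dilations by covariance. This proves (III).

Under a common additional hypothesis, the chiral currents act on every state and not only on the massless ones. Let $H=P+\bar P$. Suppose that $\mathcal H$ is generated from $\Omega$ by Wightman fields $\phi$, which include the currents and commute with them at spacelike separation. Suppose also that each obeys a polynomial energy bound: $\|\phi(F)(1+H)^{-m}\|$ is at most a Schwartz norm of $F$, for some $m$.

**(IV)** *For $F$ supported in $v>0$, the limit $j^{\rm out}(f)=\lim_{V\to\infty}J(F^V)$ exists on $\mathcal D=\bigcap_m{\rm Dom}\,H^m$ and depends only on $f=\int F\,dv$. It satisfies (8) on all of $\mathcal D$ and commutes with its mirror image $\bar j^{\rm out}$.*

To see this, give $\mathcal D$ the norms $\|(1+H)^m\psi\|$. Commuting powers of $H$ through the fields shows that they act continuously on $\mathcal D$. By (12), the operators $J(F^V)$ with $V\ge1$ are equicontinuous. The vectors $J(F^V)\Omega$ converge in $\mathcal H$ and are bounded in $\mathcal D$, so they converge in $\mathcal D$.

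Let $B$ be a polynomial in the fields, localized at larger $u$ than $F$. It commutes with $J(F^V)$ for large $V$, so $J(F^V)B\Omega\to B\Psi(f)$. The vectors $B\Omega$ are dense in $\mathcal D$. This follows from the Reeh-Schlieder argument, since the Wightman domain is invariant under $e^{itH}$ and hence is a core for every power of $H$. So $j^{\rm out}(f)$ exists, depends only on $f$ and commutes with $B$. By (12) it is a tempered field, covariant under translations in $u$.

For separated $(f,g)$, equation (10) gives $j^{\rm out}(f)j^{\rm out}(g)\Omega=\iota\,j(f)j(g)\Omega_K$. Both sides are boundary values of analytic functions, so the equality holds for all $f$ and $g$. Therefore (8) holds on $\Omega$, then on the vectors $B\Omega$, and then on $\mathcal D$. Finally, the approximants of $j^{\rm out}$ and $\bar j^{\rm out}$ are spacelike for large $V$, so their limits commute. This proves (IV).

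We can now return to the master equation. Let $\mathfrak g$ be simple, and let the anomaly $\kappa$ have level $k>0$. As usual, we identify the quantum theory of the chiral solution of [5] at $A_\mu=0$ with the current algebra $\mathcal H_k$ [6].

By (I), a Wess-Zumino sector exists only if $k$ is an integer, in agreement with the topological quantization of the Wess-Zumino term [10]. Its levels are then

$$(K,\bar K)=(k+n,\;n),\qquad n=0,1,2,\dots \tag{24}$$

Every $n$ occurs. An example is $\mathcal H_k\otimes\mathcal H_n\otimes\bar{\mathcal H}_n$ with the diagonal currents, which are those of the chiral solution plus an anomaly-free Wess-Zumino-Witten model of level $n$. By (II), *every* Wess-Zumino sector has at long distances the current correlators of exactly one of these examples. The continuous parameter of the Abelian family (5) thus has no non-Abelian counterpart at long distances.

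The chiral solution is also isolated in this family. Let $\varphi(u)$ and $h(v)$ be real test functions with $\int\varphi=1$, and let $\hat h(q)=\int h(v)e^{iqv}dv$. Projecting with $\bar E$ and using the mirror image of (3) gives

$$\|\bar J_{Z_3}(\varphi\otimes h)\,\Omega\|^2\ge\frac{n}{8\pi^2}\int_0^\infty q\,|\hat h(q)|^2\,dq. \tag{25}$$

Suppose that, for a single pair $\varphi,h$, the left side is smaller than the value of the right side at $n=1$. Then $n=0$, and all the current correlators tend to those of the chiral solution. If the two-point function of $\bar J$ vanishes identically, then $\bar J=0$ on the space generated by the currents, by the Reeh-Schlieder theorem. In that case $J$ is independent of $v$, no limit is needed in (10), and this space is exactly $\mathcal H_k$.

In conclusion, the comparison made in [5] between two particular solutions of the master equation extends to a classification of the long-distance currents of all unitary relativistic ones. Each contains a chiral Wess-Zumino field in its exact spectrum. For a simple group, its currents differ asymptotically from those of the chiral solution only by an anomaly-free model labelled by one integer. The results concern the Wess-Zumino sector at vanishing gauge field. We have not constructed the interacting gauge theory, nor proved that a given sigma-model action defines a Wightman theory, and a sector may contain further massless states that the currents do not create. Since the proof uses only (A)–(C), it applies equally to the global symmetry currents of any two-dimensional Wightman theory. There it establishes 't Hooft matching by a Kac-Moody algebra, for all correlators and without assuming an infrared fixed point.

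**References**

[1] I. A. Batalin and G. A. Vilkovisky, Phys. Lett. B102 (1981) 27.

[2] W. Troost, P. van Nieuwenhuizen and A. Van Proeyen, Nucl. Phys. B333 (1990) 727.

[3] L. D. Faddeev and S. L. Shatashvili, Phys. Lett. B167 (1986) 225.

[4] N. R. F. Braga and H. Montani, Int. J. Mod. Phys. A8 (1993) 2569; J. Gomis and J. París, Nucl. Phys. B395 (1993) 288.

[5] N. R. F. Braga and H. Montani, hep-th/9402146.

[6] J. Sonnenschein, Nucl. Phys. B309 (1988) 752; K. Harada, Phys. Rev. Lett. 64 (1990) 139.

[7] G. 't Hooft, in *Recent Developments in Gauge Theories* (Plenum, 1980); Y. Frishman, A. Schwimmer, T. Banks and S. Yankielowicz, Nucl. Phys. B177 (1981) 157; S. Coleman and B. Grossman, Nucl. Phys. B203 (1982) 205.

[8] F. Bastianelli and O. Corradini, hep-th/9707036.

[9] X. Vilasís-Cardona, hep-th/9404150; N. Nakamura, Y. Nakayama and U. Nguyen, arXiv:2511.17072.

[10] E. Witten, Commun. Math. Phys. 92 (1984) 455.

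[11] I. Affleck, Phys. Rev. Lett. 55 (1985) 1355; Nucl. Phys. B265 (1986) 448. For a critical discussion see A. Patrascioiu and E. Seiler, hep-lat/9703015.

[12] M. Lüscher and G. Mack, unpublished (1976); reviewed in K.-H. Rehren, arXiv:1501.03313.

[13] D. Buchholz, Commun. Math. Phys. 45 (1975) 1; 52 (1977) 147.

[14] Y. Tanimoto, arXiv:1107.2629.

[15] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That* (Benjamin, 1964).

[16] R. Jackiw and R. Rajaraman, Phys. Rev. Lett. 54 (1985) 1219.

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 2.3.5.

[18] P. Goddard and D. Olive, Int. J. Mod. Phys. A1 (1986) 303; I. B. Frenkel and Y. Zhu, Duke Math. J. 66 (1992) 123.

[19] S. Köster, math-ph/0308031, Proposition III.2.
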